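\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\sol}{L^2_{\mathrm{div}}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\sF}{\sigma_{\Phi}}
\newcommand{\der}[2]{(#1 \cdot \nabla) #2}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rg}{Rg}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral annulus of the 3D Euler equation]{A direct proof that the continuous spectrum of the 3D Euler equation is an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

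\begin{abstract}
A theorem of Shvydkoy states that, outside a countable set of times, the essential spectrum of the linearized Euler evolution on the three-torus fills an annulus. We give a short proof that needs neither the operator-algebraic reduction to the Sacker--Sell spectrum nor exponential dichotomies. At each fixed time the singular values of the amplitude cocycle fill an interval, and the identity for the Fej\'er kernel turns them into spectrum.

{\bf Une preuve directe du th\'eor\`eme de l'anneau pour l'\'equation d'Euler 3D}.
Nous red\'emontrons le th\'eor\`eme de Shvydkoy sans th\'eorie de Sacker--Sell. \`A temps fix\'e, les valeurs singuli\`eres du cocycle des amplitudes remplissent un intervalle, et l'identit\'e de Fej\'er permet de passer au spectre.
\end{abstract}

\keywords{Euler equation, Fredholm spectrum, essential spectrum, singular values, Fej\'er kernel}
\subjclass[2020]{47D03; 76E09}

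\maketitle

\section{Background}

Short waves carried by a steady ideal flow obey a system of ODEs, the bicharacteristic-amplitude system of Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH}. Vishik \cite{V} proved that its top Lyapunov exponent determines the essential spectral radius of the linearized evolution. Shvydkoy \cite{Ann} then showed that in three dimensions the essential spectrum is a full annulus at all but countably many times. His proof, the only one we know of, has three stages. The first is the theorem of Shvydkoy and Latushkin \cite{SL}, which uses the Antonevich isomorphism theorem for $C^*$-algebras to express the Fredholm spectrum through the dynamical spectrum of the ODEs. The second is the theory of Sacker and Sell \cite{SS}, by which a gap in the dynamical spectrum gives a continuous invariant splitting. The third, carried out in \cite{Ann}, excludes this splitting by the Hairy Ball Theorem.

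The proof in this note dispenses with the first two stages and uses no earlier result on the spectrum of the Euler equation. We keep Shvydkoy's idea of invoking the Hairy Ball Theorem, but apply it at one fixed time, to the eigenvectors of a symmetric $2\times2$ matrix, so no invariant bundle is needed. The new step is the estimate \eqref{e:key}, which leads from a singular value straight to the spectrum. It serves both for generic and for exceptional times.

Several ingredients have precedents. The factorization \eqref{e:factor} is known for smooth flows, see \cite{V} and \cite[Section 4]{S}. We include a short derivation, treating the Lagrangian equation as an ODE in the spirit of Ebin and Marsden \cite{EM}. Producing spectrum by summation along a non-periodic orbit segment goes back to Mather \cite{Mather}, see also \cite{CL,MT}, and we claim no novelty for the way periodic orbits are avoided. That singular values of iterates detect invariant splittings is known from the work of Yoccoz and of Bochi and Gourmelon, see \cite{BG}; those results are not used here.

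\section{Technical description of the result}

Fix a steady solution $u_0$ of the incompressible Euler equations, of class $C^2$ on $\T^3=(\R/2\pi\Z)^3$. Write $A=\partial u_0$ for its Jacobian matrix and $\varphi_t$ for its flow. The linearized equations
\begin{equation}\label{e:lee}
v_t=-\der{u_0}{v}-Av-\nabla q,\qquad \diver v=0,
\end{equation}
define a $C_0$-group $G_t$ on the space $\sol$ of divergence-free fields in $L^2=L^2(\T^3;\C^3)$. The bicharacteristic-amplitude system is
\begin{equation}\label{e:bas}
\dot x=u_0(x),\qquad \dot\xi=-A(x)^\top\xi,\qquad
\dot b=\Big(2\,\frac{\xi\otimes\xi}{|\xi|^2}-I\Big)A(x)b .
\end{equation}
For initial data $(x,\xi)\in\Omega=\T^3\times\Sph^2$, the first two equations are solved by $\varphi_t(x)$ and $J_t(x)\xi$, where $J_t=(\partial\varphi_t)^{-\top}$. The system conserves $b\cdot\xi$. So, with $F(\xi)=\{b\in\C^3: b\cdot\xi=0\}$, the fundamental matrix of the third equation restricts to an invertible map
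\[
B_t(x,\xi):F(\xi)\to F(J_t(x)\xi),
\]
called the $b$-cocycle. Its largest and smallest Lyapunov--Oseledets exponents are
\begin{equation}\label{e:exp}
M=\lim_{t\to+\infty}\frac1t\log\max_\Omega\|B_t\|,\qquad
\mu=-\lim_{t\to+\infty}\frac1t\log\max_\Omega\|B_t^{-1}\|.
\end{equation}
(This is the definition in \cite[Section 3]{S}. It agrees with the one through invariant measures by \cite[Theorem 8.15]{CL}.)

The Fredholm spectrum $\sF(X)$ of a bounded operator $X$ is the set of $z$ for which $X-z$ is not Fredholm, that is, the spectrum of $X$ in the Calkin algebra. The norm of that algebra is denoted by $\|\cdot\|_\ess$. The Browder essential spectrum $\sigma_\ess(X)$ is the spectrum of $X$ without its isolated points having a Riesz projection of finite rank. It contains $\sF(X)$.

Finally, for $\tau>0$ let $Y_\tau\subset\T^3$ be the set of points of least period $\tau$ under the flow. These Borel sets are pairwise disjoint, so
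\[
\Per=\{\tau>0: Y_\tau \text{ has positive volume}\}
\]
is at most countable.

\begin{theorem}[Shvydkoy \cite{Ann}]\label{t:main}
Put $I_t=\{e^{\lambda t}:\mu\le\lambda\le M\}$. If $u_0\not\equiv0$, then
\begin{equation}\label{e:annulus}
\sigma_\ess(G_t)=\sF(G_t)=\{z\in\C:|z|\in I_t\}
\end{equation}
for every real $t$ outside the countable set $\{0\}\cup\Q\Per$. For every $u_0$ and every real $t$,
\begin{equation}\label{e:moduli}
|\sigma_\ess(G_t)|=|\sF(G_t)|=I_t.
\end{equation}
\end{theorem}

The condition $u_0\not\equiv0$ is tacit in \cite{Ann}. It is needed for \eqref{e:annulus}, since $G_t=I$ for a fluid at rest.

Besides the Hairy Ball Theorem we quote two classical facts. The first is Nussbaum's formula \cite{Nuss}: for every bounded operator $X$ on an infinite-dimensional Hilbert space,
\begin{equation}\label{e:nuss}
\max|\sigma_\ess(X)|=\lim_{n\to\infty}\|X^n\|_\ess^{1/n}.
\end{equation}
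The second is the symbol calculus of order zero \cite{Seeley}. Let $\A$ be the norm closure of the classical pseudodifferential operators of order zero on $L^2$. This is a unital $C^*$-algebra, and hence contains the inverse of each of its members that is invertible on $L^2$. The principal symbol extends to a $*$-homomorphism $\sym$ of $\A$ onto the continuous $3\times3$ matrix functions on $\Omega$, and
\begin{equation}\label{e:seeley}
\|X\|_\ess=\max_\Omega\|\sym X\|,\qquad X\in\A.
\end{equation}
Multiplication by a continuous matrix function of $x$ belongs to $\A$ and has that function as its symbol. The orthogonal projection $Q=\nabla\Delta^{-1}\diver$ onto gradients belongs to $\A$ and has symbol $\xi\otimes\xi$. We write $\Pi=I-Q$ for the projection onto $\sol$.

\section{Essential norms of the evolution operator}

Let $U_tf=f\circ\varphi_t$, a unitary group on $L^2$. We first show that on $\sol$
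\begin{equation}\label{e:factor}
G_t=U_{-t}W_t,\qquad\text{where } W_t\in\A \text{ and } \sym W_t=B_t \text{ on } F(\xi).
\end{equation}
The Lie bracket $\der{u_0}{v}-Av$ of two divergence-free fields is divergence-free. Hence $\nabla q=-2QAv$ in \eqref{e:lee}, and $v_t+\der{u_0}{v}=(2Q-I)Av$. For $w=U_tv$ this reads
\begin{equation}\label{e:ode}
\dot w=(2Q_t-I)(A\circ\varphi_t)\,w,\qquad Q_t=U_tQU_{-t}.
\end{equation}
By the chain rule, $U_t\nabla f=J_t\nabla(f\circ\varphi_t)$ for $f\in H^1(\T^3)$. So $Q_t$ is the orthogonal projection onto $J_t\rg Q$, and the usual formula for such a projection gives
\[
Q_t=J_tQ\,\big(QJ_t^\top J_tQ+\Pi\big)^{-1}QJ_t^\top .
\]
The operator in parentheses is invertible because it is bounded below by a positive multiple of $I$. Thus $Q_t$ belongs to $\A$, is norm continuous in $t$, and has symbol $J_t\xi\otimes J_t\xi/|J_t\xi|^2$. Consequently \eqref{e:ode} is a linear ODE with a continuous coefficient in the Banach algebra $\A$, and its fundamental solution $W_t$ lies in $\A$. Applying $\sym$ turns \eqref{e:ode} into the last equation of \eqref{e:bas}, which proves \eqref{e:factor}.

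We extend operators on $\sol$ by zero on gradients, and endomorphisms of $F(\xi)$ by zero on $\xi$. Every continuous field $a(x,\xi)$ of endomorphisms of $F(\xi)$ is then the symbol of an operator $E\in\A$ acting on $\sol$: take $E=\Pi X\Pi$ with $\sym X=a$. We need two properties of such operators.

First, by \eqref{e:factor}, $G_t^*G_t=\Pi W_t^*W_t\Pi$ has symbol $B_t^*B_t$. Inverting $G_t^*G_t+Q$ in $\A$, we see that $G_{-t}G_{-t}^*$ has symbol $(B_t^*B_t)^{-1}$. Now \eqref{e:seeley}, applied to $E^*G_t^*G_tE$ and to $EG_{-t}G_{-t}^*E^*$, gives
\begin{equation}\label{e:norms}
\|G_tE\|_\ess=\max_\Omega\|B_ta\|,\qquad
\|EG_{-t}\|_\ess=\max_\Omega\|aB_t^{-1}\|.
\end{equation}

Second, suppose that $a$ vanishes for $x$ outside a closed set $D\subset\T^3$. Then
\begin{equation}\label{e:local}
EG_tE \text{ is compact whenever } \varphi_t(D)\cap D=\emptyset.
\end{equation}
Indeed, take a continuous function $h$ equal to $1$ on $D$ and to $0$ on $\varphi_t(D)$. Then
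\[
EG_tE=E(1-h)G_tE+EU_{-t}(h\circ\varphi_t)W_tE,
\]
and both $E(1-h)$ and $(h\circ\varphi_t)W_tE$ are compact, since their symbols vanish.

\section{Absence of gaps in the spectrum}

We now prove Theorem~\ref{t:main}. The case $t=0$ is trivial, and replacing $t$ by $-t$ transforms both spectra by $z\mapsto1/z$. So we fix $t>0$. By \eqref{e:norms} with $E=\Pi$ we have $\|G_{\pm nt}\|_\ess=\max_\Omega\|B_{nt}^{\pm1}\|$. Hence \eqref{e:exp} and \eqref{e:nuss}, applied to $G_t$ and $G_{-t}$, yield
\[
\sF(G_t)\subset\sigma_\ess(G_t)\subset\{z:|z|\in I_t\}.
\]
Fix $r\in I_t$. It remains to show that the circle $|z|=r$ always meets $\sF(G_t)$, and that it lies in $\sF(G_t)$ if $u_0\not\equiv0$ and $t\notin\Q\Per$. Let $n\ge1$ be an arbitrary integer.

\subsection*{A singular value}
We claim that \emph{$r^n$ is a singular value of $B_{nt}(x_0,\xi_0)$ for some $(x_0,\xi_0)\in\Omega$.} The singular values $s_1\ge s_2$ of $B_{nt}$ are continuous on the compact connected space $\Omega$, so their ranges are closed intervals. Moreover, $s_1=s_2$ somewhere. Otherwise, for fixed $x$, the real unit eigenvectors of the real symmetric map $B_{nt}^*B_{nt}(x,\xi)$ with eigenvalue $s_1^2$ would form a double cover of $\Sph^2$. Since $\Sph^2$ is simply connected, this cover would have a continuous section, which the Hairy Ball Theorem forbids. The two ranges therefore together fill $[\min s_2,\max s_1]$. By the cocycle property, $\max_\Omega\|B_s\|$ and $\max_\Omega\|B_s^{-1}\|$ are submultiplicative in $s$, so \eqref{e:exp} gives
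\[
\min s_2\le e^{\mu nt}\le r^n\le e^{Mnt}\le\max s_1 .
\]
This proves the claim.

If $u_0\not\equiv0$, we may and do take $x_0\in\supp u_0$. Indeed, $B_{nt}=I$ over the complement of the support, and by continuity over its boundary, so a point outside the support can be replaced by a boundary point.

Let $b\in F(\xi_0)$ be an eigenvector of $B_{nt}^*B_{nt}(x_0,\xi_0)$ with eigenvalue $r^{2n}$. For $\xi$ near $\xi_0$, let $p(\xi)$ be the orthogonal projection onto the line in $F(\xi)$ spanned by $b-(b\cdot\xi)\xi$. At $(x_0,\xi_0)$ we have $\|B_{nt}p\|=r^n$ and $\|pB_{nt}^{-1}\|=r^{-n}$. On some open neighborhood $V$ of this point these norms are at most twice as large. Take any continuous $\psi:\Omega\to[0,1]$ supported in $V$ with $\max\psi=1$, and let $E$ be an operator on $\sol$ with symbol $\psi p$. By \eqref{e:seeley} and \eqref{e:norms},
\begin{equation}\label{e:E}
\|E\|_\ess=\|E^2\|_\ess=1,\qquad \|G_{nt}E\|_\ess\le2r^n,\qquad \|EG_{-nt}\|_\ess\le2r^{-n}.
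\end{equation}

\subsection*{The Fej\'er identity}
From here on we compute in the Calkin algebra of $\sol$. For $|z|=r$ put $T=z^{-1}G_t$ and
\[
K_n(z)=\sum_{j=0}^{n-1}T^j\,\sum_{l=0}^{n-1}T^{-l}=\sum_{|k|<n}(n-|k|)\,z^{-k}G_{kt}.
\]
The geometric sums telescope:
\[
(I-T)(I-T^{-1})K_n(z)=2I-T^n-T^{-n}.
\]
If $z\notin\sF(G_t)$, then $(I-T)(I-T^{-1})=-T^{-1}(I-T)^2$ has an inverse $R=R(z)$, which commutes with $T$ and does not depend on $n$. Hence
\[
EK_n(z)E=2ERE-ER\,(T^nE)-(ET^{-n})\,RE,
\]
and \eqref{e:E} gives
\begin{equation}\label{e:key}
\|EK_n(z)E\|_\ess\le6\,\|R(z)\|_\ess .
\end{equation}
The term of $EK_n(z)E$ with $k=0$ is $nE^2$, whose norm is $n$. Each part of the theorem follows by removing the other terms.

\subsection*{Arbitrary times}
Suppose that the circle $|z|=r$ misses $\sF(G_t)$. Then $R(z)$ is continuous on it. The mean of $EK_n(z)E$ over the circle is $nE^2$, so \eqref{e:key} gives $n\le6\max_{|z|=r}\|R(z)\|_\ess$. As $n$ is arbitrary, this is impossible, and \eqref{e:moduli} is proved.

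\subsection*{Generic times}
Let $u_0\not\equiv0$ and $t\notin\Q\Per$. If $u_0(x)\ne0$ and $\varphi_{kt}(x)=x$ for some integer $k\neq0$, then $x\in Y_\tau$ for some $\tau\in t\Q$. There are countably many such $\tau$, and none belongs to $\Per$, so these points $x$ form a null set. Since $x_0\in\supp u_0$, the open set $\{(x,\xi)\in V:u_0(x)\ne0\}$ is not empty. It therefore contains a point $(x_1,\xi_1)$ with $\varphi_{kt}(x_1)\ne x_1$ for all $k\ne0$.

Take a closed ball $D$ about $x_1$ so small that $\varphi_{kt}(D)\cap D=\emptyset$ for $0<|k|<n$, and choose $\psi$ supported in $V\cap(D\times\Sph^2)$. By \eqref{e:local}, $EK_n(z)E=nE^2$. If some point $z$ of the circle were outside $\sF(G_t)$, then \eqref{e:key} would give $n\le6\|R(z)\|_\ess$ for every $n$. This is again impossible, and \eqref{e:annulus} is proved. \qed

\begin{remark}
The set of excluded times cannot be reduced in general, as the constant flow considered in \cite{SL,Ann} shows. For $u_0=(c,0,0)$ with $c>0$ we have $\Per=\{2\pi/c\}$. Here $G_t$ is the translation by $ct$ in $x_1$, whose spectrum is finite precisely when $t\in\Q\Per$.
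\end{remark}

\begin{remark}
The argument concerns the operators $G_t$ only. It does not address the question, discussed in \cite{Ann}, of whether the essential spectrum of the generator is the corresponding vertical strip.
\end{remark}

\end{document}
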